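# Pointwise Multipliers between Hardy Spaces Associated with Schrödinger Operators and Their Applications

Claude

*Autonomous unpublished manuscript*

2020 *Mathematics Subject Classification.* Primary: 42B30; Secondary: 35J10, 42B25, 47D08.

*Key words and phrases.* Schrödinger operator, Hardy space, pointwise multiplier, atom, maximal function, harmonic function.

**Abstract.** Let $L_1:=-\Delta+V_1$ and $L_2:=-\Delta+V_2$ be Schrödinger operators on $\mathbb R^n$ with arbitrary nonnegative, locally integrable potentials. We characterize the functions that multiply the Hardy space $H^1_{L_1}$ into $H^1_{L_2}$. When the potentials are ordered, we obtain a Morrey-type condition on $V_1-V_2$ that is necessary and sufficient for $H^1_{L_1}\subset H^1_{L_2}$. As the main application, we decide when a Hardy space determines its potential. If $L:=-\Delta+V$ and $0\le V\in L^q_{\rm loc}$ with $q>\max\{1,n/2\}$, then no other potential has the same Hardy space if and only if $\int_1^\infty e^{-tL}1\,\frac{dt}t=\infty$, and if and only if all pointwise multipliers of $H^1_L$ are constant. For radial potentials this becomes an integral test for the solution of an ordinary differential equation.

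**Contents**

1. Introduction
2. Preliminaries
3. Hardy norms of localized functions
4. Pointwise multipliers from $H^1_{L_1}$ to $H^1_{L_2}$
5. Potentials determined by their Hardy spaces
6. Applications

## 1 Introduction

The Hardy space $H^1(\mathbb R^n)$ consists of the integrable functions whose heat maximal function is integrable [FS]. Its elements have integral zero, and so it has only constant pointwise multipliers. On the circle, and for BMO, the multipliers are described by a logarithmic oscillation condition, due to Stegenga [St], Janson [J] and Nakai and Yabuta [NY].

Replacing the heat semigroup by $e^{-tL}$, where $L=-\Delta+V$ and $V\ge0$, gives the space $H^1_L$. For arbitrary $V\in L^1_{\rm loc}$, Hofmann, Lu, Mitrea, Mitrea and Yan [HLMMY] proved that its definitions by maximal functions, area functions and atoms of the form $L^Mb$ agree. Yang and Yang [YY] extended this to the Musielak–Orlicz setting, and Song and Yan [SY1, SY2] obtained bounded atoms. Since these atoms are defined through $L$, they do not reveal how the space depends on $V$.

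That dependence is understood for two classes of potentials, which behave in opposite ways. For reverse Hölder potentials, Dziubański and Zienkiewicz [DZ1] showed that $H^1_L$ depends only on a critical radius function. Thus $V$ and $2V$ have the same Hardy space. Czaja and Zienkiewicz [CZ] gave a similar description on the line. Ma, Stinga, Torrea and Zhang [MSTZ] found the pointwise multipliers of the dual space in the reverse Hölder case.

In contrast, if $n\ge3$ and $\Delta^{-1}V$ is bounded, then multiplication by an $L$-harmonic function is an isomorphism of $H^1_L$ onto $H^1(\mathbb R^n)$ [DZ2, DZ4]. Within this class, different potentials have different Hardy spaces. Cancellation against a harmonic weight also describes $H^1_L$ for compactly supported $C^2$ potentials in the plane [DZ3], and under suitable two-sided heat kernel bounds [PSY]. Preisner [P] treated sums of potentials of the two kinds.

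To our knowledge, the following questions have been answered only within such special classes.

**(Q1)** Which functions multiply $H^1_{L_1}$ into $H^1_{L_2}$? In particular, when do two potentials have the same Hardy space?

**(Q2)** For which $V$ does $H^1_L$ determine $V$?

We answer (Q1) for all nonnegative, locally integrable potentials in every dimension (Theorems 4.1 and 4.4). We answer (Q2) when $V\in L^q_{\rm loc}$ for some $q>\max\{1,n/2\}$, with no condition at infinity and no restriction on the competing potential. The answer is that $H^1_L$ determines $V$ precisely when
$$\int_1^\infty e^{-tL}1\,\frac{dt}t=\infty\quad\text{almost everywhere}\tag{1.1}$$
(Theorem 5.1). If $V$ is merely locally integrable, we prove this criterion only among competitors that are ordered with respect to $V$ (Remark 5.4).

The main tool is a two-sided estimate. If $f$ is supported in a ball $B$ of radius $r$ and $|f|\le|B|^{-1}$, then
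$$1+\|f\|_{H^1_L}\sim1+\int_{r^2}^\infty\Big|\int_{\mathbb R^n}f\,e^{-tL}1\,dx\Big|\,\frac{dt}t,\tag{1.2}$$
with constants depending only on $n$. The difficulty is that the heat kernel need not be continuous or have a Gaussian lower bound. We use instead that the $2\times2$ determinant of two solutions satisfies a Hölder estimate that is independent of $V$ (Lemma 3.2).

Such determinants go back to Karlin and McGregor [KM], and our estimate for them is an oscillation argument of De Giorgi type. Measuring oscillation by $I-(I+r^2L)^{-1}$ comes from the theory of BMO spaces associated with operators [DY, HLMMY].

Section 2 collects the facts that we use about semigroups and resolvents. Section 3 proves (1.2), and Sections 4 and 5 treat (Q1) and (Q2). In Section 6 we evaluate (1.1) for radial potentials. We also show that cancellation against the bounded harmonic function does not describe atoms in general.

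We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Unless indicated otherwise, $C$ depends only on $n$ and, where Lemma 2.1 is used, on the constant in that lemma. A ball $B$ has center $x_B$ and radius $r_B$. We put $\langle f,g\rangle:=\int fg\,dx$ and $0\cdot\infty:=0$.

## 2 Preliminaries

### 2.1 Schrödinger semigroups

A *potential* is a function $0\le V\in L^1_{\rm loc}(\mathbb R^n)$, where $n\ge1$. The operator $L=-\Delta+V$ is defined by its quadratic form. Let $P_t:=e^{t\Delta}$, with kernel $p_t$, and let $X$ be Brownian motion with generator $\Delta$. The Feynman–Kac formula [Si] states that
$$T_tf(x):=e^{-tL}f(x)=\mathbb E_x\big[e^{-A_t}f(X_t)\big],\qquad A_t:=\int_0^tV(X_s)\,ds.$$
We use it to define $T_tf$ at every point, for $f\in L^1+L^\infty$ and for $f\ge0$.

For almost every starting point, $A_t$ is almost surely finite for all $t$. Indeed, for compact $K$,
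$$\int\mathbb E_x\int_0^t(V\mathbf 1_K)(X_s)\,ds\,dx=t\|V\|_{L^1(K)}.$$
The semigroup is symmetric and strongly continuous on $L^1$, and
$$|T_tf|\le T_t|f|\le P_t|f|.\tag{2.1}$$

For $g\in L^\infty$ and $\phi\in C_c^\infty$,
$$\langle T_tg,\phi\rangle=\langle g,\phi\rangle+\int_0^t\langle T_sg,\Delta\phi-V\phi\rangle\,ds.\tag{2.2}$$
For $g\in L^2\cap L^\infty$ this follows from the definition of $L$, and the general case follows by bounded convergence. For locally bounded $u$, we understand $Lu$ as the distribution $-\Delta u+Vu$.

For $t,\tau>0$, set
$$\sigma_t:=T_t1,\qquad\Phi_\tau:=\int_\tau^\infty\sigma_t\,\frac{dt}t,$$
$$R_\tau:=(I+\tau L)^{-1}=\int_0^\infty e^{-s}T_{\tau s}\,ds,\qquad\ell_\tau:=R_\tau1.$$
The functions $\sigma_t$ take values in $[0,1]$ and decrease to a limit $\sigma_\infty$ as $t\to\infty$. The function $\Phi_\tau$ may be infinite. All these functions decrease when $V$ increases. A superscript $(i)$ refers to $L_i=-\Delta+V_i$.

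For a ball $B$, let
$$w_B(x):=c_nr_B^{-n}(1+|x-x_B|/r_B)^{-n-2},$$
where $c_n$ is chosen so that $\int w_B=1$. Since $w_B(x-y)\le w_B(x)(1+|y|/r_B)^{n+2}$, we have
$$P_tw_B\lesssim(1+t/r_B^2)^{(n+2)/2}w_B,\qquad R_{r_B^2}w_B\lesssim w_B.\tag{2.3}$$

### 2.2 Hardy spaces

The space $H^1_L$ consists of all $f\in L^1$ for which
$$\|f\|_{H^1_L}:=\Big\|\sup_{t>0}|T_tf|\Big\|_{L^1}<\infty.$$
It is a Banach space, and $\|f\|_{L^1}\le\|f\|_{H^1_L}$. If $f_k\to f$ in $L^1$, then $T_tf_k\to T_tf$ pointwise. Hence Fatou's lemma gives
$$\|f\|_{H^1_L}\le\liminf_k\|f_k\|_{H^1_L}.\tag{2.4}$$

An *$L$-atom* for a ball $B$ is a function $a=Lb$, where $b\in\mathcal D(L)$, both $a$ and $b$ are supported in $B$, and
$$|a|\le|B|^{-1},\qquad|b|\le r_B^2|B|^{-1}.$$

The following is the case $p=1$, $q=\infty$, $M=1$ of the theorem of Song and Yan [SY1, SY2], which applies because of (2.1). For the equivalence of the radial and non-tangential maximal functions in this setting, see also [HLMMY, Chapter 8] and [YY, Section 7].

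**Lemma 2.1.** *Every $f\in H^1_L\cap L^2$ can be written as $f=\sum_j\lambda_ja_j$ in $L^1$, where the $a_j$ are $L$-atoms and $\sum_j|\lambda_j|\le C\|f\|_{H^1_L}$, with $C$ independent of $f$.*

### 2.3 Some basic properties of resolvents

For $\tau>0$ and measurable $F$, put
$$\|F\|_{(\tau)}:=\sup_{r_B=\sqrt\tau}\frac1{|B|}\int_B|F|.$$

**Lemma 2.2.** *Let $\tau,s>0$.*

(i) *For all $t>0$, $(I-R_\tau)\sigma_t\ge0$, and $\int_\tau^\infty(I-R_\tau)\sigma_t\,\frac{dt}t\le1$.*

(ii) *$R_\tau\Phi_s\le\Phi_s$, $\ R_\tau\Phi_\tau\ge\frac12\Phi_{2\tau}$ and $\ell_{2\tau}\le\ell_\tau$.*

(iii) *For $g\in L^\infty$, almost everywhere and with absolutely convergent integrals,*
$$R^{(2)}_\tau g-R^{(1)}_\tau g=\tau R^{(1)}_\tau\big[(V_1-V_2)R^{(2)}_\tau g\big].$$
*In particular, $\tau R_\tau V=1-\ell_\tau\le1$.*

(iv) *For measurable $F\ge0$, $\|R_\tau F\|_{(\tau)}\sim\|F\ell_\tau\|_{(\tau)}$.*

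*Proof.* We have $R_\tau\sigma_t=\int_0^\infty e^{-v}\sigma_{t+\tau v}\,dv\le\sigma_t$. If $t\ge\tau$, then $\sigma_{t+\tau v}\ge\sigma_{(1+v)t}$. Also, for every $N>\tau$,
$$\int_\tau^N(\sigma_t-\sigma_{(1+v)t})\,\frac{dt}t\le\log(1+v)\le v.$$
Integration against $e^{-v}\,dv$ gives (i).

For (ii), use in addition that $R_\tau\sigma_t\ge(1-e^{-1})\sigma_{2t}$ when $t\ge\tau$, and that $\sigma_t$ decreases in $t$.

For (iii), start from the pathwise identity
$$e^{-A^{(2)}_t}-e^{-A^{(1)}_t}=\int_0^te^{-A^{(1)}_v}(V_1-V_2)(X_v)\,e^{-(A^{(2)}_t-A^{(2)}_v)}\,dv.$$
With $V_1+V_2$ in place of $V_1-V_2$, the integral is at most $2$, so Fubini's theorem applies. Multiply by $g(X_t)$, use the Markov property at time $v$, and integrate against $\tau^{-1}e^{-t/\tau}\,dt$. The last assertion of (iii) is the case $V_1=V$, $V_2=0$, $g=1$.

For (iv), fix a point $x$ from which $A$ is almost surely finite, and put
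$$M_k(t):=\mathbb E_x\big[e^{-A_t}|X_t-x|^{2k}\big].$$
Since $e^{-A_t}$ decreases, Itô's formula gives $M_k(t)\le2k(2k+n-2)\int_0^tM_{k-1}$ for $k\ge1$. Taking Laplace transforms and iterating, we obtain
$$R_\tau\big(|\cdot-x|^{2k}\big)(x)\le C_k\tau^k\ell_\tau(x).$$

Let $r_B=\sqrt\tau$. Chebyshev's inequality, first with $2k\ge n+2$ and then with $k=1$, shows that almost everywhere
$$R_\tau\mathbf 1_B\lesssim|B|\,w_B\,\ell_\tau,\qquad\ell_\tau\mathbf 1_B\le2R_\tau\mathbf 1_{KB},$$
where $K$ depends only on $n$. By the symmetry of $R_\tau$,
$$\frac1{|B|}\int_BR_\tau F\lesssim\int F\ell_\tau w_B\lesssim\|F\ell_\tau\|_{(\tau)},$$
$$\int_BF\ell_\tau\le2\int_{KB}R_\tau F\lesssim|B|\,\|R_\tau F\|_{(\tau)}.$$
This proves (iv). ∎

## 3 Hardy norms of localized functions

We prove (1.2) in a form that allows tails.

**Theorem 3.1.** *Let $V$ be a potential, $B$ a ball and $\tau:=r_B^2$. If $|f|\le w_B$, then*
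$$1+\|f\|_{H^1_L}\sim1+\int_\tau^\infty|\langle f,\sigma_t\rangle|\,\frac{dt}t.$$
*The two sides are finite or infinite together, and the constants depend only on $n$.*

The proof rests on the following substitute for regularity of the heat kernel.

**Lemma 3.2.** *There is $\delta\in(0,1]$, depending only on $n$, such that for all $f,g\in L^\infty$, $t>0$ and $x,y\in\mathbb R^n$,*
$$|T_tf(x)\,T_tg(y)-T_tf(y)\,T_tg(x)|\lesssim\Big(\frac{|x-y|}{\sqrt t}\Big)^\delta\|f\|_\infty\|g\|_\infty.$$

*Proof.* We may take $f$ and $g$ real and bounded by $1$. Let $W_t(x,y)$ be the expression inside the absolute value. It is antisymmetric in $(x,y)$ and bounded by $2$. For $0<s<t$, (2.1) gives
$$W_t=(T_s\otimes T_s)W_{t-s}\le(P_s\otimes P_s)W^+_{t-s}.\tag{3.1}$$

For $K\ge1$ and a vector $e$ of length $1/K$, put
$$\nu(a,b):=p_1(a)\Big[\tfrac12p_1(b)+|p_1(b-e)-p_1(b)|\Big].$$
Choose $K$ so large that $\iint\nu\le2/3$. Then choose $\delta\in(0,1]$ so small that
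$$\iint\nu(a,b)(1+2K|a-b|)^\delta\,da\,db\le\tfrac34.\tag{3.2}$$
By rotation invariance, these choices do not depend on the direction of $e$.

Fix $\eta>0$ and define the finite number
$$M:=\sup_{t,x,y}\frac{|W_t(x,y)|}{(\eta+|x-y|/\sqrt t)^\delta}.$$
Let $x\ne y$ and $s:=K^2|x-y|^2$. If $s>t/2$, the quotient defining $M$ is at most $4K$.

Suppose that $s\le t/2$. After interchanging $x$ and $y$ if necessary, $W_t(x,y)\ge0$. Write $y=x+\sqrt s\,e$, so that $|e|=1/K$, and put
$$Z(a,b):=W_{t-s}(x+\sqrt s\,a,\,x+\sqrt s\,b).$$
Antisymmetry gives
$$\iint p_1(a)p_1(b)Z^+=\tfrac12\iint p_1(a)p_1(b)|Z|.$$
Hence, by (3.1),
$$W_t(x,y)\le\iint p_1(a)p_1(b-e)Z^+\le\iint\nu\,|Z|.$$
Since $t-s\ge t/2$,
$$|Z(a,b)|\le M\big(\eta+|x-y|/\sqrt t\big)^\delta(1+2K|a-b|)^\delta.$$
By (3.2), the quotient is at most $3M/4$ in this case.

Thus $M\le\max\{3M/4,4K\}$, and so $M\le4K$. Let $\eta\to0$. ∎

*Proof of Theorem 3.1.* Put $N(t):=\|T_tf\|_{L^1}$. This function is nonincreasing, and $|\langle f,\sigma_t\rangle|\le N(t)\le1$. Write $t_j:=4^j\tau$ and $N_j:=N(t_j)$ for $j\ge0$.

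**Step 1.** We show that
$$0\le D(t):=N(t)-|\langle f,\sigma_t\rangle|\lesssim(\tau/t)^{\delta/4}.\tag{3.3}$$
Let $\theta:=\langle w_B,\sigma_t\rangle$ and $|\phi|\le1$. Apply Lemma 3.2 to the pair $(\phi,1)$ and integrate against $f(x)w_B(y)$. Since
$$\iint|x-y|^\delta w_B(x)w_B(y)\,dx\,dy\lesssim\tau^{\delta/2},$$
we get
$$\big|\theta\langle T_tf,\phi\rangle-\langle f,\sigma_t\rangle\langle w_B,T_t\phi\rangle\big|\lesssim(\tau/t)^{\delta/2}.$$
Now $|\langle w_B,T_t\phi\rangle|\le\theta$. Taking the supremum over $\phi$ gives $\theta D(t)\lesssim(\tau/t)^{\delta/2}$. Also
$$D(t)\le N(t)\le\langle|f|,\sigma_t\rangle\le\theta.$$
Thus $D(t)^2\lesssim(\tau/t)^{\delta/2}$, which is (3.3). Since $N$ is monotone, it follows that
$$1+\sum_{j\ge0}N_j\sim1+\int_\tau^\infty|\langle f,\sigma_t\rangle|\,\frac{dt}t.\tag{3.4}$$

**Step 2.** For $t\le2\tau$, (2.3) gives $|T_tf|\lesssim w_B$. For $2t_j\le t\le8t_j$,
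$$|T_tf|\le P_{t-t_j}|T_{t_j}f|\le7^{n/2}P_{7t_j}|T_{t_j}f|.$$
Therefore $\|f\|_{H^1_L}\lesssim1+\sum_jN_j$.

**Step 3.** For the converse, let
$$\mu_j:=t_j^{-1/2}\int|x-x_B|\,|T_{t_j}f(x)|\,dx,\qquad S_J:=\sum_{j=0}^JN_j.$$
By (2.3), $\mu_0\lesssim1$. From $|T_{t_{j+1}}f|\le P_{3t_j}|T_{t_j}f|$ we obtain
$$\mu_{j+1}\le\tfrac12\mu_j+CN_j,\qquad\|T_{t_{j+1}}f\|_\infty\lesssim t_j^{-n/2}N_j.$$
In particular, $\sum_{j\le J}\mu_j\lesssim1+S_J$.

For $K>1$, put $E_j:=\{x:\sqrt{t_j}/K\le|x-x_B|\le K\sqrt{t_j}\}$. For $j\ge1$,
$$N_j\le\int_{E_j}|T_{t_j}f|+CK^{-n}N_{j-1}+K^{-1}\mu_j.$$
Summation gives
$$S_J\le1+\sum_{j\ge1}\int_{E_j}|T_{t_j}f|+CK^{-1}(1+S_J).$$
Fix $K$ so that $CK^{-1}\le1/2$. The annuli $E_j$ have bounded overlap, so $S_J\lesssim1+\|f\|_{H^1_L}$. Let $J\to\infty$ and use (3.4). ∎

## 4 Pointwise multipliers from $H^1_{L_1}$ to $H^1_{L_2}$

A measurable function $m:\mathbb R^n\to\mathbb C$ is a *multiplier from $H^1_{L_1}$ to $H^1_{L_2}$* if $mf\in H^1_{L_2}$ for all $f\in H^1_{L_1}$. By the closed graph theorem, multiplication by $m$ is then bounded. We denote its norm by $\|m\|_{\rm mult}$.

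### 4.1 The testing characterization

Let $\mathcal F_\tau$ be the set of bounded functions
$$\Psi=\int_\tau^N\varepsilon(t)\,\sigma^{(2)}_t\,\frac{dt}t,$$
where $\tau<N<\infty$ and $\varepsilon$ is a measurable scalar function with $|\varepsilon|\le1$. For $m\in L^\infty$, define
$$[m]:=\sup_{\tau>0}\ \sup_{\Psi\in\mathcal F_\tau}\big\|(I-R^{(1)}_\tau)(m\Psi)\big\|_{(\tau)}.$$

**Theorem 4.1.** *Let $V_1$ and $V_2$ be potentials. Then $m$ is a multiplier from $H^1_{L_1}$ to $H^1_{L_2}$ if and only if $m\in L^\infty$ and $[m]<\infty$. Moreover,*
$$\|m\|_{\rm mult}\sim\|m\|_\infty+[m].$$

*Proof.* Let $B$ be a ball and $\tau:=r_B^2$. For $|g|\le\mathbf 1_B/|B|$, put $a_g:=(I-R^{(1)}_\tau)g$. If $m$ is bounded and $\Psi\in\mathcal F_\tau$, symmetry gives
$$\langle ma_g,\Psi\rangle=\big\langle g,(I-R^{(1)}_\tau)(m\Psi)\big\rangle.$$
Taking suprema over $\varepsilon$, $N$, $g$ and $B$, we find that
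$$[m]=\sup_{B,\,g}\int_{r_B^2}^\infty\big|\langle ma_g,\sigma^{(2)}_t\rangle\big|\,\frac{dt}t.\tag{4.1}$$

*Necessity.* By (2.3), $|a_g|\lesssim w_B$. By Lemma 2.2(i),
$$\int_\tau^\infty\big|\langle a_g,\sigma_t^{(1)}\rangle\big|\,\frac{dt}t\le1.$$
Theorem 3.1 gives $\|a_g\|_{H^1_{L_1}}\lesssim1$. Hence
$$\|ma_g\|_{L^1}\le\|ma_g\|_{H^1_{L_2}}\lesssim\|m\|_{\rm mult}.\tag{4.2}$$

Take $g_k(x):=e^{ikx_1}\mathbf 1_B(x)/|B|$. By (2.1) and the Riemann–Lebesgue lemma, $R_\tau^{(1)}g_k\to0$ pointwise. Fatou's lemma and (4.2) then give
$$\frac1{|B|}\int_B|m|\lesssim\|m\|_{\rm mult}.$$
Since $B$ is arbitrary, $\|m\|_\infty\lesssim\|m\|_{\rm mult}$.

It follows that $|ma_g|\lesssim\|m\|_{\rm mult}\,w_B$. Theorem 3.1 for $L_2$, together with (4.1) and (4.2), yields $[m]\lesssim\|m\|_{\rm mult}$.

*Sufficiency.* Let $a=L_1b$ be an $L_1$-atom for $B$, and put $g:=\frac12(a+b/\tau)$. Then $|g|\le\mathbf 1_B/|B|$ and $R^{(1)}_\tau g=b/(2\tau)$, so $a=2a_g$. By (4.1) and Theorem 3.1,
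$$\|ma\|_{H^1_{L_2}}\lesssim\|m\|_\infty+[m].$$
Lemma 2.1 and (2.4) now give the required bound on $H^1_{L_1}\cap L^2$.

For general $f\in H^1_{L_1}$, the functions $T^{(1)}_sf$ belong to $L^2$, have Hardy norm at most $\|f\|_{H^1_{L_1}}$, and converge to $f$ in $L^1$ as $s\to0$. Apply (2.4) once more. ∎

The next result extends the isomorphism theorem of [DZ4] to multipliers that need not be invertible.

**Corollary 4.2.** *For any potential $V$, the multipliers from $H^1_L$ to $H^1(\mathbb R^n)$ are exactly the constant multiples of $\sigma_\infty$.*

*Proof.* When $V_2=0$, the class $\mathcal F_\tau$ consists of all constants. Thus $[m]<\infty$ means that $R_\tau m=m$ for all $\tau$. By uniqueness of Laplace transforms, this is equivalent to $T_tm=m$ for all $t$. The function $\sigma_\infty$ has this property.

Conversely, any bounded $m$ with this property satisfies $|m|\le\|m\|_\infty\sigma_\infty$. Apply Lemma 3.2 to $(m,1)$ and let $t\to\infty$. This gives $m(x)\sigma_\infty(y)=m(y)\sigma_\infty(x)$ almost everywhere, so $m$ is a multiple of $\sigma_\infty$. ∎

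**Remark 4.3.** Suppose that $|\sigma_t(x)-\sigma_t(y)|\le C(|x-y|/\sqrt t)^\gamma$ for some $\gamma\in(0,1]$. Up to a bounded error, the integral in Theorem 3.1 then equals $\Phi_{r_B^2}(x_B)\,|\int f|$. Testing with functions of mean zero for necessity, and with $L$-atoms for sufficiency, shows that the multipliers of $H^1_L$ are the bounded functions with
$$\sup_B\ \Phi_{r_B^2}(x_B)\,\frac1{|B|}\int_B|m-m_B|<\infty.$$
Here $m_B$ is the mean of $m$ over $B$. This is the form of the conditions in [St, J, MSTZ].

### 4.2 Inclusions between Hardy spaces

The case $m=1$ of Theorem 4.1 characterizes inclusion, and hence equality, for any two potentials. For ordered potentials the auxiliary function $\varepsilon$ can be removed. Define
$$\Gamma(V_1,V_2):=\sup_B\ r_B^{2-n}\int_B|V_1-V_2|\ \ell^{(1)}_{r_B^2}\,\Phi^{(2)}_{r_B^2}\,dx.$$

**Theorem 4.4.** *Let $V_1$ and $V_2$ be potentials. If $\Gamma(V_1,V_2)<\infty$, then $H^1_{L_1}\subset H^1_{L_2}$. The converse holds if $V_1\le V_2$ or $V_1\ge V_2$.*

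*Proof.* For $\Psi\in\mathcal F_\tau$, Lemma 2.2(iii) gives
$$(I-R_\tau^{(1)})\Psi=(I-R_\tau^{(2)})\Psi+\tau R^{(1)}_\tau\big[(V_1-V_2)R^{(2)}_\tau\Psi\big].\tag{4.3}$$
By Lemma 2.2(i), the first term on the right has modulus at most $1$. Also $|R_\tau^{(2)}\Psi|\le\Phi^{(2)}_\tau$. Lemma 2.2(iv) therefore gives $[1]\lesssim1+\Gamma(V_1,V_2)$, and Theorem 4.1 yields the inclusion.

Conversely, suppose that the inclusion holds and that $V_1-V_2$ has one sign. Take $\varepsilon=1$ in (4.3) and let $N\to\infty$. Monotone convergence and Lemma 2.2(ii) give
$$\tau\big\|R_\tau^{(1)}\big(|V_1-V_2|\,\Phi^{(2)}_{2\tau}\big)\big\|_{(\tau)}\le2([1]+1).$$
Apply Lemma 2.2(iv), use $\ell^{(1)}_{2\tau}\le\ell^{(1)}_\tau$, and cover each ball of radius $\sqrt{2\tau}$ by boundedly many balls of radius $\sqrt\tau$. This gives $\Gamma(V_1,V_2)\lesssim[1]+1<\infty$. ∎

For instance, $H^1(\mathbb R^n)\subset H^1_L$ if and only if $\int_BV\,\Phi_{r_B^2}\le C\,r_B^{n-2}$ for some $C$ and all balls $B$.

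## 5 Potentials determined by their Hardy spaces

In this section $V'$ denotes an arbitrary potential and $L':=-\Delta+V'$.

**Theorem 5.1.** *Let $V$ be a potential in $L^q_{\rm loc}$, where $q>\max\{1,n/2\}$. The following are equivalent.*

(i) *If $H^1_{L'}=H^1_L$, then $V'=V$.*

(ii) *If $H^1_{L'}\subset H^1_L$, then $V'=V$.*

(iii) *$\int_1^\infty e^{-tL}1\,\frac{dt}t=\infty$ almost everywhere.*

(iv) *Every multiplier from $H^1_L$ to itself is constant.*

(v) *There is a positive continuous solution $h$ of $Lh=0$ such that $\int fh=0$ for every bounded, compactly supported $f\in H^1_L$.*

(vi) *The only nonnegative element of $H^1_L$ is $0$.*

We first construct $h$, and then show that every multiplier into $H^1_L$ takes $h$ to a solution. We may assume that $q<\infty$. For integers $N\ge2$, put
$$U_N:=\int_1^N\sigma_t\,\frac{dt}t,$$
and let $c_N$ be the mean of $U_N$ over $B(0,1)$.

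**Lemma 5.2.** *Let $V$ be as in Theorem 5.1. If $c_N$ is bounded, then $\Phi_1$ is locally bounded. Otherwise $\Phi_1=\infty$ almost everywhere, and a subsequence of $h_N:=U_N/c_N$ converges locally uniformly to a positive solution $h$ of $Lh=0$.*

*Proof.* By (2.2) and integration by parts in $t$,
$$LU_N=\sigma_1-\frac{\sigma_N}N-\int_1^N\sigma_t\,\frac{dt}{t^2}.$$
The right side lies in $[0,1]$. Since $U_N$ is bounded, elliptic regularity gives $U_N\in W^{2,q}_{\rm loc}$, and we use its continuous representative.

Harnack's inequality for potentials in $L^q_{\rm loc}$ [Se] states that a nonnegative weak solution of $Lu=G$ on $\mathbb R^n$ satisfies
$$\sup_Bu\le C(B,V)\big(\inf_Bu+\|G\|_\infty\big)$$
on every ball $B$. For $n=1$, one may add a dummy variable. If $B\supset B(0,1)$, it follows that
$$\sup_BU_N\le C(B,V)(c_N+1),\qquad\inf_BU_N\ge\frac{c_N}{C(B,V)}-1.$$
This proves the alternative for $\Phi_1$.

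If $c_N\to\infty$, then $h_N$ is locally bounded and $\Delta h_N$ is bounded in $L^q_{\rm loc}$, uniformly in $N$. Thus $h_N$ is bounded in $W^{2,q}_{\rm loc}$, and a subsequence converges locally uniformly. The limit solves $Lh=0$, and it is positive by the lower bound above. ∎

**Lemma 5.3.** *Suppose that $c_N\to\infty$, and let $h$ be as in Lemma 5.2. If $m$ is a multiplier from $H^1_{L'}$ to $H^1_L$, then $L'(mh)=0$.*

*Proof.* We work along the subsequence of Lemma 5.2. By Theorem 4.1, $m$ is bounded. The same theorem, with $\tau=1$ and $\Psi=U_N$, shows that the functions $v_N:=(I+L')^{-1}(mh_N)$ satisfy
$$\|mh_N-v_N\|_{(1)}\le[m]/c_N\to0.$$
Hence $v_N\to mh$ in $L^1_{\rm loc}$. The Laplace transform of (2.2) gives
$$\Delta v_N=(1+V')v_N-mh_N.\tag{5.1}$$

Kato's inequality [K] applied to (5.1) gives $\Delta|v_N|\ge-|mh_N|$. On each ball, therefore, $|v_N|+C|x|^2$ is subharmonic for a constant $C$ independent of $N$. Since $v_N$ is bounded in $L^1_{\rm loc}$, the sub-mean value inequality shows that it is bounded in $L^\infty_{\rm loc}$.

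By dominated convergence, $V'v_N\to V'mh$ in $L^1_{\rm loc}$. Passing to the limit in (5.1) gives $\Delta(mh)=V'mh$. ∎

*Proof of Theorem 5.1.* We show that (iii) implies all the other statements, and that they all fail when (iii) fails.

**Step 1.** Assume (iii), and let $h$ be as in Lemma 5.2.

If $H^1_{L'}\subset H^1_L$, then Lemma 5.3 with $m=1$ gives $V'h=\Delta h=Vh$. Since $h>0$, this proves (ii), and hence (i).

Let $m$ be a multiplier of $H^1_L$. The space is closed under complex conjugation, so we may assume that $m$ is real. The function $m^2$ is also a multiplier. By Lemma 5.3, the functions $h$, $mh$ and $m^2h$ are locally bounded solutions of $Lu=0$. They belong to $W^{2,q}_{\rm loc}$, which is an algebra because $q>n/2$. Thus $m=(mh)/h\in W^{2,q}_{\rm loc}$, and
$$0=L(m^2h)-2mL(mh)+m^2Lh=-2h|\nabla m|^2.$$
This proves (iv).

Let $f\in H^1_L$ be bounded and compactly supported. Theorem 3.1 with $B=B(0,1)$ shows that $\langle f,U_N\rangle$ is bounded in $N$. Dividing by $c_N$ gives $\int fh=0$, which is (v).

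Finally, (v) implies (vi). Indeed, if $0\le f\in H^1_L$, then $\min\{f,k\}\mathbf 1_{B(0,k)}\in H^1_L$ by positivity of $T_t$, and (v) forces each of these functions to vanish.

**Step 2.** Suppose that (iii) fails. By Lemma 5.2, $\Phi_1$ is locally bounded. In particular, $V\not\equiv0$. For all $\tau>0$,
$$\Phi_\tau\le\Phi_1+\log^+(1/\tau).\tag{5.2}$$

Theorem 3.1 gives $\mathbf 1_{B(0,1)}\in H^1_L$. Thus (vi) and (v) fail.

Next let $m\in C_c^\infty$, take $L_1=L_2=L$, and let $\Psi\in\mathcal F_\tau$. Write
$$(I-R_\tau)(m\Psi)=m(I-R_\tau)\Psi+\big[mR_\tau\Psi-R_\tau(m\Psi)\big].$$
By Lemma 2.2(i), the first term is bounded by $\|m\|_\infty$. By (5.2), (2.1) and $R_\tau\Phi_1\le\Phi_1$, the modulus of the second term at almost every $x$ is at most
$$R_\tau\big(|m(x)-m(\cdot)|\,\Phi_\tau\big)(x)\le2\|m\Phi_1\|_\infty+C\|\nabla m\|_\infty\sqrt\tau\,\log^+(1/\tau).$$
So $[m]<\infty$, and every $m\in C_c^\infty$ is a multiplier. Thus (iv) fails.

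It remains to disprove (i). Choose $K$ so that
$$E:=\{0<V\le K\}\cap\{\Phi_1\le K\}$$
has positive measure, and let $V':=V+V\mathbf 1_E$. Since $V'\ge V$, both $\Gamma(V,V')$ and $\Gamma(V',V)$ are bounded by a constant times
$$\sup_{\tau>0}\ \tau\,\|\mathbf 1_EV\ell_\tau\Phi_\tau\|_{(\tau)}.$$
For $\tau\le1$, the expression under the supremum is at most $\tau K(K+\log(1/\tau))$. For $\tau\ge1$, Lemma 2.2(iv) and (iii) bound it by
$$K\tau\|V\ell_\tau\|_{(\tau)}\lesssim K\|\tau R_\tau V\|_{(\tau)}\le K.$$
Theorem 4.4 gives $H^1_{L'}=H^1_L$, although $V'\ne V$. Thus (i) and (ii) fail. ∎

**Remark 5.4.** Let $V$ be any potential. Since $T_t\Phi_1\le\Phi_1$, and $e^{-A_t}>0$ almost surely from almost every starting point, $\Phi_1$ is either infinite almost everywhere or finite almost everywhere.

In the first case, Theorem 4.4 shows that no other potential $V'$ with $V'\ge V$ or $V'\le V$ has the same Hardy space. In the second case, the last construction in Step 2 produces such a potential. So (1.1) is the exact criterion for uniqueness among ordered competitors, with no regularity assumption.

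## 6 Applications

### 6.1 Radial potentials

Let $V$ be a continuous radial potential. Let $h$ be the positive, nondecreasing solution of
$$h''(\rho)+\frac{n-1}\rho h'(\rho)=V(\rho)h(\rho),\qquad h(0)=1,\quad h'(0)=0.$$

**Theorem 6.1.** *The space $H^1_L$ determines $V$ among all potentials if and only if*
$$\int_1^\infty\frac{d\rho}{\rho\,h(\rho)}=\infty.$$

*Proof.* Start $X$ at a uniformly distributed point of $B(0,1)$. For $\rho\ge1$, let $\zeta_\rho$ be its exit time from $B(0,\rho)$. Put
$$s(t):=\mathbb E\,e^{-A_t},\qquad u(\rho):=\mathbb E\,e^{-A_{\zeta_\rho}}.$$
Optional stopping gives $u(\rho)=c/h(\rho)$ for a constant $c>0$. By Lemma 5.2 and Theorem 5.1, it suffices to prove that $\int_1^\infty s(t)\frac{dt}t$ and $\int_1^\infty u(\rho)\frac{d\rho}\rho$ converge together.

Split according to whether $\zeta_\rho>\rho^2$, and apply Itô's formula to $e^{-A_t}|X_t|^2$ up to time $\min\{\zeta_\rho,\rho^2\}$. This gives
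$$u(\rho)\le s(\rho^2)+\rho^{-2}\Big(1+2n\int_0^{\rho^2}s(t)\,dt\Big).$$
By Fubini's theorem, convergence of the first integral implies convergence of the second.

Conversely, let $0<\eta<1$ and $t\ge\eta^{-2}$. The Markov property at time $t/2$ gives
$$s(t)\le u(\eta\sqrt t)+\mathbb E\big[e^{-A_{t/2}};\,|X_t|<\eta\sqrt t\,\big]\le u(\eta\sqrt t)+C\eta^ns(t/2).$$
Choose $\eta$ with $C\eta^n\le1/2$. Integrate against $dt/t$ over $[\eta^{-2},N]$, absorb the last term, and let $N\to\infty$. ∎

**Corollary 6.2.** *Let $n\ge3$, $\beta>0$ and $\lambda(x):=\log(e^2+|x|^2)$. Then $V_\beta:=\lambda^{-\beta}\Delta(\lambda^\beta)$ is a smooth potential, and*
$$\lim_{|x|\to\infty}|x|^2\log|x|\;V_\beta(x)=\beta(n-2).$$
*It is determined by its Hardy space if and only if $\beta\le1$.*

*Proof.* We have
$$V_\beta=\beta\frac{\Delta\lambda}\lambda+\beta(\beta-1)\frac{|\nabla\lambda|^2}{\lambda^2},\qquad\Delta\lambda=\frac{2ne^2+2(n-2)|x|^2}{(e^2+|x|^2)^2}\ge\frac12|\nabla\lambda|^2.$$
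Since $\lambda\ge2$, it follows that $V_\beta\ge0$. The limit follows from the same formulas. Finally, $h$ is a multiple of $\lambda^\beta$, so Theorem 6.1 applies. ∎

None of the potentials $V_\beta$ has a finite Newtonian potential, so they all lie outside the class treated in [DZ4].

### 6.2 One cancellation condition is not enough

If $\sigma_\infty$ is bounded below by a positive constant, then normalized bounded functions supported in balls and orthogonal to $\sigma_\infty$ are uniformly bounded in $H^1_L$ [DZ4]. This fails if one assumes only that $\sigma_\infty\not\equiv0$, which explains why Theorem 3.1 involves the whole family $\{\sigma_t\}$.

**Proposition 6.3.** *Let $n\ge4$. There are a locally bounded potential with $\sigma_\infty\not\equiv0$ and uniformly bounded functions $f_j$, supported in balls of radius $6$, such that*
$$\int f_j\sigma_\infty=0\qquad\text{and}\qquad\|f_j\|_{H^1_L}\to\infty.$$

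*Proof.* Write $x=(x',x_n)$ and $Z_a:=\{|x'|<a,\ x_n>-a\}$. Choose $10\le\rho_j\to\infty$ and points $x_j$ such that the balls $B(x_j,2\rho_j)$ are disjoint and
$$\sum_j(2\rho_j/|x_j|)^{n-2}<1.\tag{6.1}$$
Put
$$D_j:=x_j+\big(B(0,\rho_j)\setminus\overline{Z_2}\big),\qquad F_j:=x_j+\big(\overline{B(0,\rho_j+1)}\setminus Z_1\big).$$
Let $V:=\sum_jk_j\mathbf 1_{F_j\setminus D_j}$, where the constants $k_j>0$ are chosen below.

The open set $\Omega:=\mathbb R^n\setminus\bigcup_jF_j$ is connected. Let $\omega(x)$ be the probability that Brownian motion from $x$ never leaves $\Omega$. This function is harmonic in $\Omega$. By (6.1) it is positive at the origin, and hence throughout $\Omega$. For every choice of the $k_j$, we have $\sigma_\infty\ge\omega$ on $\Omega$.

Let $g_j$ and $g_j'$ be the $L^1$-normalized indicators of the balls
$$B(x_j+5e_1,1)\subset D_j\qquad\text{and}\qquad B(x_j,1/2)\subset\Omega.$$
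A path starting in $D_j$ almost surely leaves $F_j$, and it spends positive time in $F_j\setminus D_j$ before doing so. Thus $\langle g_j,\sigma_\infty\rangle\to0$ as $k_j\to\infty$, uniformly in the other constants. Choose $k_j$ so that
$$\langle g_j,\sigma_\infty\rangle\le\tfrac18\langle g_j',\omega\rangle.$$
Then there is $\epsilon_j\in[0,1/8]$ such that $f_j:=g_j-\epsilon_jg_j'$ is orthogonal to $\sigma_\infty$.

Start Brownian motion in the support of $g_j$. It hits the cylinder $\{|x'-x_j'|\le2\}$ with probability at most $2^{3-n}\le1/2$. For a small constant $c>0$ depending only on $n$, it leaves $B(x_j,\rho_j)$ before time $c\rho_j^2$ with probability at most $1/4$. Since $V=0$ on $D_j$, we obtain
$$\langle f_j,\sigma_t\rangle\ge\tfrac14-\tfrac18=\tfrac18\qquad\text{for }t\le c\rho_j^2.$$
Theorem 3.1 now gives $1+\|f_j\|_{H^1_L}\gtrsim\log\rho_j$. ∎
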